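\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\begin{document}

\title{A Hook-Length Formula for Increasing Trees with Label Repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic hook-length formula for the number of increasing labelings of a rooted
forest in which labels may be repeated in different branches. It holds for every forest with $n$
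nodes and height $h$, up to a factor $e^{O(h^2/n)}$, and it has a refinement for a prescribed
number of labels.

The formula compares the model with repetitions to the classical one shape by shape. For a large
class of varieties of increasing trees, including recursive trees, plane trees and all aperiodic
varieties of bounded degree, we obtain the asymptotic number of trees with repetitions and
determine the law of their shape in total variation.

The shapes with and without repetitions turn out to be mutually contiguous. In the binary case we
deduce that the expected height is $4.311\ldots\ln n-1.953\ldots\ln\ln n+O(1)$, and we find the
limit laws of the path length and of the number of leaves.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{increasing labeling} of a rooted forest with $n$ nodes uses each of the integers
$1,\dots,n$ once, in such a way that the labels grow along every branch. By the hook-length formula
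of Knuth~\cite{Knuth} there are $n!/\prod_v s_v$ such labelings, where $s_v$ is the size of the
subtree rooted at $v$. Summing over all shapes leads to the varieties of increasing trees of
Bergeron, Flajolet and Salvy~\cite{BFS}. They include binary search trees, recursive trees and
plane-oriented recursive trees, whose typical shape is known in great detail~\cite{Drmota}.

Bodini, Genitrini, Gittenberger and Wagner~\cite{BGGW} allowed a label to be used several times,
so that several branches can grow at the same moment. They proved that the number of these
\emph{weakly increasing} binary trees with $n$ nodes is asymptotic to a constant multiple of
$n!\,(\ln 2)^{-n}n^{-\ln 2}$, and they gave a similar result for $d$-ary trees. They also proposed
to study the parameters of such trees, and named the uniform estimates needed for limit laws as a
difficulty.

Asymptotic counts have since been obtained for a wide class of evolution processes in which the
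size is the number of leaves~\cite{BGNS}. Several parameters have been analyzed for Schr\"oder-type
models~\cite{BGN,BGMN}. These works start from a functional equation for the whole family. For a
single shape, labelings with repetitions appear in phylogenetics as labeled histories with ties,
and King and Rosenberg~\cite{KR} and Dickey and Rosenberg~\cite{DR} count them by recurrences.
They are also encoded by Stanley's order polynomial~\cite{Stanley}. The $q$-hook formulas for
forests~\cite{BW} do not apply to them, because these control the sum of the labels and not the
largest label. We know of no earlier asymptotic formula for a general shape, and of no description
of the law of a random weakly increasing tree.

In this paper we provide both. Repetitions multiply Knuth's formula by an explicit product over the
nodes. The expectation of this product in a classical random tree produces the irrational exponent
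of~\cite{BGGW}, and its analogue for a large class of varieties. Its fluctuations stay bounded and
come from the first few levels of the tree. As a consequence, a property of the shape holds with
high probability in the model with repetitions if and only if it does so in the classical model.

\medskip
The method avoids divergent series. We bound the order polynomial of a fixed forest from both sides
by induction, using convexity. The two bounds agree up to a factor that tends to one unless the
forest is very tall. Only then do we sum over the shapes. For this second step we combine
singularity analysis~\cite{FS} with a decomposition in the spirit of R\"osler's analysis of
Quicksort~\cite{Roesler}.

\subsubsection*{Outline of the paper}
Section~\ref{basics} contains the definitions and the main results. In Section~\ref{forest} we
explain the hook-length formula heuristically and then prove it. Section~\ref{varieties} treats
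varieties of trees and ends with the consequences for the binary model.

\section{Basic concepts and main results}\label{basics}

Let $T$ be a rooted forest with $n\ge1$ nodes. Its \emph{height} $h$ is the number of nodes on a
longest branch. We write $T!=\prod_v s_v$, and we call a node \emph{internal} if it has a child.

\begin{definition}
A \emph{weakly increasing labeling} of $T$ with $m$ labels is a surjection from the nodes onto
$\{1,\dots,m\}$ that is strictly increasing along every branch. The number of such labelings is
$B_m(T)$, and $B(T)=\sum_m B_m(T)$. The number of maps into $\{1,\dots,k\}$ that are strictly
increasing along every branch, surjective or not, is $\Omega_T(k)$.
\end{definition}

\begin{definition}
Set $p_v=s_v/n$ if $v$ is a root, and $p_v=p_u\,s_v/(s_u-1)$ if $v$ is a child of $u$. For
$\lambda>0$ let
\[
b(T)=\sum_{v\text{ internal}}p_v,\qquad
Q_T(\lambda)=\prod_{v\text{ internal}}\frac{\lambda p_v}{e^{\lambda p_v}-1}.
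\]
\end{definition}

Consider a walk that descends to a leaf and always chooses among the available subtrees with
probability proportional to their sizes. This is a version of the hook walk~\cite{SY}, and $p_v$
is the probability that it visits $v$. Hence $p_v$ is nonincreasing along branches, its sum over
any antichain is at most $1$, and $b(T)\le h-1$.

There is a second interpretation. Contract the edge above a non-root node $v$ and apply Knuth's
formula. This shows that $p_v$ is the probability that $v$ and its parent carry consecutive labels
in a uniform classical labeling. So $b(T)$ is the expected number of edges with consecutive labels.

\begin{theorem}\label{thm:hook}
For every rooted forest $T$ with $n$ nodes and height $h$,
\[
B(T)=\frac{n!}{\prod_v s_v}\cdot\frac{1}{2(\ln 2)^{n+1}}
\prod_{v\text{ internal}}\frac{p_v\ln 2}{2^{p_v}-1}\cdot e^{O(h^2/n)},
\]
where the implied constant is absolute.
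\end{theorem}

For example, the complete binary tree with seven nodes has $80$ classical and $365$ weakly
increasing labelings. Its internal nodes have $p_v=1,\frac12,\frac12$, and the formula without the
error factor gives $364.27\ldots$. The number of labels can be prescribed as well.

\begin{theorem}\label{thm:labels}
\textup{(i)} For every rooted forest and every integer $k\ge 2h$,
\[
\Omega_T(k)=\frac{k^n}{T!}\,Q_T\Big(\frac nk\Big)\,e^{O(nh^2/k^2)},
\]
where the implied constant is absolute.

\textup{(ii)} Let $n\to\infty$ with $h=o(\sqrt n)$, and let $m/n$ stay in a compact subset of
$(0,1)$. Define $\lambda>0$ by $(1-e^{-\lambda})/\lambda=m/n$. Then, with $\stir nm$ denoting the
Stirling number of the second kind,
\[
B_m(T)\sim\frac{m!}{T!}\stir nm\,Q_T(\lambda).
\]
\end{theorem}

We now let the shape vary. Following~\cite{BFS}, a \emph{variety} is given by a series
$\varphi(y)=\sum_j\varphi_jy^j$ with $\varphi_j\ge0$ and $\varphi_0>0$. A plane tree has the weight
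$w(T)=\prod_v\varphi_{\deg v}$, where $\deg v$ is the number of children of $v$. The numbers of
classical and of weakly increasing trees with $n$ nodes are
\[
Y_n=\sum_{|T|=n}w(T)\frac{n!}{T!},\qquad B^\varphi_n=\sum_{|T|=n}w(T)B(T).
\]
The series $Y(z)=\sum_nY_nz^n/n!$ satisfies $Y'=\varphi(Y)$. The laws of the shape in the two
models are
\[
\PP_n(T)=\frac{w(T)\,n!}{T!\,Y_n},\qquad \PP_n^*(T)=\frac{w(T)B(T)}{B_n^\varphi},
\]
and $\EE_n$, $\EE_n^*$ denote the corresponding expectations.

\begin{definition}\label{def:adm}
A variety is \emph{admissible with exponent $\kappa>0$} if $Y'$ continues analytically and without
zeros to a $\Delta$-domain \cite[Ch.~VI]{FS} at some $\rho>0$ and satisfies there, for some
$a,\eps>0$,
\[
Y'(z)=a\,(1-z/\rho)^{-\kappa}\big(1+O(|1-z/\rho|^{\eps})\big)\qquad(z\to\rho).
\]
\end{definition}

Plane trees, given by $\varphi=1/(1-y)$, have $Y'=(1-2z)^{-1/2}$ and $\kappa=\frac12$. Recursive
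trees, given by $\varphi=e^y$, have $Y'=(1-z)^{-1}$ and $\kappa=1$. In this case $B_n^\varphi$
counts unordered labeled trees with weight $1/|\mathrm{Aut}|$.

Next let $\varphi$ be a polynomial of degree $d\ge2$ that is aperiodic, meaning that
$\gcd\{j:\varphi_j>0\}=1$. Then $Y$ has a unique dominant singularity $\rho$, and its expansion
there in powers of $(1-z/\rho)^{1/(d-1)}$ starts with the exponent $-1/(d-1)$, see~\cite{BFS}.
Moreover $Y'$ cannot vanish, since a solution of $Y'=\varphi(Y)$ that meets a zero of $\varphi$ is
constant. Hence $\varphi$ is admissible with $\kappa=d/(d-1)$. The binary model of~\cite{BGGW} is
the case $\varphi=(1+y)^2$, where the size used in that paper is our $n+1$.

\begin{theorem}\label{thm:var}
Let $\varphi$ be admissible with exponent $\kappa$.

\textup{(i)} There is a constant $\eta_\varphi>0$, given in~\eqref{eq:eta}, such that
\[
B_n^\varphi\sim\eta_\varphi\,Y_n\,(\ln 2)^{-n}\,n^{-\frac\kappa2\ln2}.
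\]

\textup{(ii)} We have
\[
\sum_{|T|=n}\left|\PP_n^*(T)-\frac{Q_T(\ln2)}{\EE_nQ_T(\ln2)}\,\PP_n(T)\right|
=O\Big(\frac{\ln^2n}{n}\Big).
\]
Under $\PP_n$, the density $f_n=\PP_n^*/\PP_n$ is bounded in $L^2$. It converges in distribution to
an almost surely positive variable whose law depends only on $\kappa$. In particular, for any sets
$A_n$ of shapes, $\PP_n^*(A_n)\to0$ if and only if $\PP_n(A_n)\to0$.

\textup{(iii)} The number of labels is asymptotically normal with mean $n/(2\ln2)$ and variance
$n(1-\ln2)/(2\ln2)^2$, and it is asymptotically independent of the shape.
\end{theorem}

For $\varphi=(1+y)^d$, part (i) gives back the asymptotic forms found in~\cite{BGGW}. For plane
trees it reads $B_n^\varphi\sim\eta_\varphi\,(2n-3)!!\,(\ln2)^{-n}n^{-(\ln2)/4}$.

\section{Enumeration of the labelings of a forest}\label{forest}

\subsection{Methodology}

The numbers $\Omega_T(k)$ satisfy a simpler recurrence than the numbers $B_m(T)$, so we estimate
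them first. An upper bound follows from the inequality between the arithmetic and geometric means.
For the lower bound we write the recurrence as an expectation and apply Jensen's inequality. Then
we obtain $B(T)$ by averaging over a random $k$ that is concentrated around $n/\ln2$. A local limit
theorem finally isolates a single value of $m$.

The following function is used throughout. With $W$ uniform on $[-\frac12,\frac12]$, let
\[
\psi(x)=\ln\EE e^{xW}=\ln\frac{\sinh(x/2)}{x/2},\qquad\text{so that}\qquad
\frac{x}{e^x-1}=e^{-x/2-\psi(x)}.
\]
The derivatives $\psi'$ and $\psi''$ are the mean and the variance of a law on
$[-\frac12,\frac12]$. Hence $0\le\psi'\le\frac12$ and $0\le\psi''\le\frac14$ on $[0,\infty)$. Since
$\psi'(0)=0$, it follows that
\begin{equation}\label{eq:psi}
0\le\psi(x')-\psi(x)\le\min\Big(\frac{x'-x}{2},\frac{x'^2-x^2}{8}\Big)\qquad(0\le x\le x').
\end{equation}
We also put $\Phi_T(z)=\sum_v\psi((s_v-1)z)$.

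\subsection{The recurrence and the generating function}

If $T$ consists of trees $T_i$ with $n_i$ nodes, then
\begin{equation}\label{eq:union}
\Omega_T(k)=\prod_i\Omega_{T_i}(k),\qquad n\,b(T)=\sum_in_i\,b(T_i).
\end{equation}
If $T$ is a tree with $n\ge2$ nodes and $F$ is the forest left after removing its root, then
\begin{equation}\label{eq:root}
\Omega_T(k)=\sum_{j=0}^{k-1}\Omega_F(j),\qquad T!=n\,F!,\qquad b(T)=b(F)+1.
\end{equation}
A single node has $\Omega_T(k)=k$ and $b(T)=0$. As $\sum_{j<k}j^{n-1}\le k^n/n$, induction gives
\begin{equation}\label{eq:trivial}
\Omega_T(k)\le k^n/T!.
\end{equation}

Choosing the set of labels that are used shows that $\Omega_T(k)=\sum_mB_m(T)\binom km$. Therefore,
with $u=1/(e^\lambda-1)$,
\begin{equation}\label{eq:gf}
B_T(u):=\sum_mB_m(T)u^m=(1-e^{-\lambda})\sum_{k\ge1}\Omega_T(k)e^{-\lambda k}.
\end{equation}
The total number $B(T)$ corresponds to $u=1$ and $\lambda=\ln2$.

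\subsection{Analysis of the recurrence -- heuristics}

If the sums in~\eqref{eq:root} were integrals, we would get exactly $k^n/T!$. For large $k$, the
sum $\sum_{j<k}j^r$ is nearly geometric. It equals approximately the corresponding integral times
$x/(e^x-1)$, where $x=r/k$. So an internal node $v$ should contribute this factor with
$x=(s_v-1)/t_v$, where $t_v$ is the number of labels that remain available for its descendants.

In the continuous model, $t_v$ is $k$ times a product of independent variables $U_u^{1/s_u}$. Here
$u$ runs over $v$ and its ancestors, and each $U_u$ is uniform on $[0,1]$. This gives
$\EE[(s_v-1)/t_v]=np_v/k$, which suggests the factor $Q_T(n/k)$. The proofs below do not rely on
this reasoning.

\subsection{Analysis of the recurrence -- asymptotics}

We write $x_+=\max(x,0)$ and begin with the upper bound.

\begin{lemma}\label{lem:upper}
For all integers $K\ge1$ and $0\le k\le K$,
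\[
\Omega_T(k)\le\frac{(k-b(T)/2)_+^n}{T!}
\exp\Big(-\Phi_T(1/K)+\frac1{4K^2}\sum_v(s_v-1)\Big).
\]
\end{lemma}

\begin{proof}
Fix $K$ and use induction on $n$. For a single node equality holds. The bound passes from trees to
forests by~\eqref{eq:union} and the inequality between the arithmetic and geometric means.

Let $T$ be a tree and $r=n-1\ge1$. The function $x\mapsto(1+x)_+^r$ is convex and $W$ is
symmetric, so $\EE(1+tW)_+^r$ is nondecreasing in $t\ge0$. Also $\ln(1+x)\ge x-x^2$ for
$|x|\le\frac12$. For $0<y\le K$ we thus have
\[
\int_{y-1/2}^{y+1/2}x_+^r\,dx=y^r\,\EE\Big(1+\frac Wy\Big)_+^r
\ge y^r\,\EE\Big(1+\frac WK\Big)^r\ge y^r\exp\Big(\psi(r/K)-\frac r{4K^2}\Big).
\]
Apply this to those of the numbers $y=j-b(F)/2$, $0\le j<k$, that are positive. The intervals of
integration do not overlap, and they lie to the left of $k-b(T)/2$. Hence
\[
\sum_{j<k}(j-b(F)/2)_+^r\le\frac{(k-b(T)/2)_+^n}{n}\exp\Big(-\psi(r/K)+\frac r{4K^2}\Big).
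\]
The claim follows from~\eqref{eq:root} and the induction hypothesis for $F$.
\end{proof}

For the lower bound we first set aside one label for each level.

\begin{lemma}\label{lem:lower}
Let $g$ be an integer such that every branch of $T$ has at most $g$ edges. Then, for all integers
$x\ge1$,
\begin{equation}\label{eq:lower}
\ln\frac{T!\,\Omega_T(x+g)}{x^n}\ge\frac{n(g-b(T)/2)}{x}-\Phi_T(1/x)-\frac{3ng^2}{x^2}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that~\eqref{eq:lower} holds for some $g$ and all $x$, and let $t\ge0$ be an integer.
Apply~\eqref{eq:lower} at $x+t$, and use
\[
\ln\Big(1+\frac tx\Big)\ge\frac tx-\frac{t^2}{2x^2},\qquad
\frac1{x+t}\ge\frac1x-\frac t{x^2},\qquad 0\le g-\frac{b(T)}2\le g.
\]
Since $t^2/2+tg+3g^2\le3(g+t)^2$, we obtain~\eqref{eq:lower} for $g+t$. Moreover both sides
of~\eqref{eq:lower} are additive over the components of $T$. In an induction on $n$ we may
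therefore assume that $T$ is a tree whose longest branch has exactly $g$ edges.

For $n=1$ both sides vanish. For $n=2$ the left side is $\ln(1+1/x)$, and the right side is at
most $1/x-6/x^2$. Now let $n\ge3$ and $r=n-1$. Put $\tilde J=xU^{1/n}$ with $U$ uniform on
$[0,1]$, and $J=\lceil\tilde J\rceil$. For $1\le y\le x$,
\[
\PP(J=y)=\frac{ny^r}{x^n}\int_0^1\Big(1-\frac ty\Big)^rdt
\le\frac{ny^r}{x^n}\exp\Big(-\frac r{2y}+\psi(r/y)\Big).
\]
By~\eqref{eq:root} we have $\Omega_T(x+g)\ge\sum_{y=1}^x\Omega_F(y+g-1)$. The induction hypothesis
for $F$ and $g-1$ therefore yields
\begin{equation}\label{eq:jensen}
\frac{T!\,\Omega_T(x+g)}{x^n}\ge
\EE\exp\Big(\frac{r(g-b(T)/2)}{J}-\Phi_T(1/J)-\frac{3r(g-1)^2}{J^2}\Big).
\end{equation}

We have $\tilde J\le J\le\min(\tilde J+1,x)$, so that
$1/J\ge\tilde J^{-1}-\tilde J^{-2}$. Since $\EE\tilde J^{-1}=n/(rx)$ and
$\EE\tilde J^{-2}=n/((n-2)x^2)$, we get
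\[
\EE\frac1J\ge\frac n{rx}-\frac n{(n-2)x^2},\qquad \EE\frac1{J^2}\le\frac n{(n-2)x^2}.
\]
The sum $\sum_v(s_v-1)$ is the sum of all depths, and so it is at most $rg$. Thus
$\sum_v(s_v-1)^2\le r^2g$, and~\eqref{eq:psi} gives
\[
\EE\,\Phi_T(1/J)\le\Phi_T(1/x)+\frac{r^2g}{8}\cdot\frac{2}{(n-2)x^2}.
\]
Jensen's inequality in~\eqref{eq:jensen} now proves~\eqref{eq:lower} with $3ng^2$ replaced by
\[
\frac{rng}{n-2}+\frac{r^2g}{4(n-2)}+\frac{3rn(g-1)^2}{n-2}
\le2ng+\frac{ng}2+3n(g^2-g)\le3ng^2.
\]
Here we used $r\le2(n-2)$ for the first two terms and $g-1\le n-2$ for the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labels}\textup{(i)}]
Use Lemma~\ref{lem:upper} with $K=k$, and Lemma~\ref{lem:lower} with $g=h$ and $x=k-h\ge k/2$.
We have $\sum_v(s_v-1)\le nh$, so~\eqref{eq:psi} shows that $\Phi_T(1/x)-\Phi_T(1/k)\le nh^2/k^2$.
Also $n\ln(x/k)\ge-nh/k-nh^2/k^2$. The two lemmas thus give
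\[
\ln\frac{T!\,\Omega_T(k)}{k^n}=-\frac{n\,b(T)}{2k}
-\sum_{v\text{ internal}}\psi\Big(\frac{s_v-1}k\Big)+O\Big(\frac{nh^2}{k^2}\Big).
\]

It remains to replace $s_v-1$ by $np_v$. We have $np_v=s_v\prod_us_u/(s_u-1)$, where $u$ runs over
the proper ancestors of $v$. The $i$-th of them satisfies $s_u\ge s_v+i$, whence
\begin{equation}\label{eq:ps}
s_v\le np_v\le s_v+h-1.
\end{equation}
By~\eqref{eq:psi}, the replacement changes the sum by at most
$\sum_v(2h(s_v-1)+h^2)/(8k^2)\le nh^2/k^2$. After it, the main terms add up to $\ln Q_T(n/k)$.
\end{proof}

\begin{rem}
The error term cannot be improved in general. If $T$ consists of $n/h$ paths with $h$ nodes each,
then $\Omega_T(k)=\binom kh^{n/h}$ and $p_v=h/n$. For $1\ll h\ll k$ the error factor is then
$\exp(-(\frac18+o(1))nh^2/k^2)$.
\end{rem}

Next we sum over $k$. Theorem~\ref{thm:hook} is the case $\lambda=\ln2$ of the following statement.

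\begin{proposition}\label{prop:gf}
Let $u=1/(e^\lambda-1)$. Uniformly for all forests and for $\lambda$ in a compact subset of
$(0,\infty)$,
\[
B_T(u)=\frac{n!}{T!}\,\frac{1-e^{-\lambda}}{\lambda^{n+1}}\,Q_T(\lambda)\,e^{O(h^2/n)}
\qquad\text{and}\qquad B_T(u)=O\Big(\frac{n!}{T!}\,\lambda^{-n}\Big).
\]
\end{proposition}

\begin{proof}
The letter $c$ denotes positive constants. Poisson summation gives
\begin{equation}\label{eq:Z}
Z_n(\lambda):=\sum_{k\ge1}k^ne^{-\lambda k}=\sum_{j\in\mathbb Z}\frac{n!}{(\lambda+2\pi ij)^{n+1}}
=\frac{n!}{\lambda^{n+1}}\big(1+O(e^{-cn})\big).
\end{equation}
Together with~\eqref{eq:trivial} and~\eqref{eq:gf} this proves the second assertion.

The function $\Psi=-\ln Q_T$ satisfies $\Psi(0)=0$, $0\le\Psi'\le h$ and $0\le\Psi''\le h$. Fix a
small $\eps>0$. If $h\ge\eps n$, the first assertion only requires an error $e^{O(n)}$. It then
follows from the second one and from $B_T(u)\ge u^nn!/T!$.

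Let $h<\eps n$, and let $K$ be a random integer with $\PP(K=k)=k^ne^{-\lambda k}/Z_n(\lambda)$. Put
$R(k)=T!\,\Omega_T(k)/k^n\le1$. By~\eqref{eq:gf} and~\eqref{eq:Z} we have to show that
\[
\EE R(K)=e^{-\Psi(\lambda)+O(h^2/n)}.
\]
From~\eqref{eq:Z} we read off, for $-\lambda\le\theta\le\lambda/2$,
\[
\EE e^{\theta K}=\frac{1+O(e^{-cn})}{(1-\theta/\lambda)^{n+1}},\qquad
\EE\frac nK=\lambda+O(e^{-cn}),\qquad \EE\Big(\frac nK-\lambda\Big)^2=O\Big(\frac1n\Big).
\]
Taking $\theta=-\lambda$ shows that the event $G=\{K\ge n/(2\lambda)\}$ has probability
$1-O(e^{-cn})$. On $G$ we have $K\ge2h$, and Theorem~\ref{thm:labels}(i) gives
$R(K)=\exp(-\Psi(n/K)+O(h^2/n))$.

By Taylor's formula, $\EE\Psi(n/K)\le\Psi(\lambda)+O(h/n)$. Since $\Psi\ge0$, the same bound holds
conditionally on $G$. The required lower bound follows from Jensen's inequality on $G$.

For the upper bound, note that $k\mapsto\Psi(n/k)$ is convex. Hence
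\[
\Psi(n/K)\ge\Psi(\lambda)-\theta(K-n/\lambda),\qquad\text{where }
\theta=\lambda^2\Psi'(\lambda)/n=O(h/n).
\]
For small $\eps$ we have $\theta\le\lambda/2$, and so $\EE e^{\theta(K-n/\lambda)}=e^{O(h^2/n)}$.
Finally, the complement of $G$ contributes $O(e^{-cn})$. This is $O(e^{-\Psi(\lambda)-cn/2})$,
because $\Psi(\lambda)\le\lambda\eps n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labels}\textup{(ii)}]
By passing to subsequences we may assume that $\lambda$ converges. Let $M$ be a random variable
with $\PP(M=j)=B_j(T)u^j/B_T(u)$. For fixed real $t$ put $\lambda_t=\ln(1+u^{-1}e^{-t/\sqrt n})$.
Then $\Psi(\lambda_t)-\Psi(\lambda)=O(h/\sqrt n)=o(1)$, and Proposition~\ref{prop:gf} gives
\begin{equation}\label{eq:clt}
\EE e^{tM/\sqrt n}\sim(\lambda/\lambda_t)^n\sim\exp\Big(t\mu\sqrt n+\frac{\sigma^2t^2}2\Big),
\qquad \mu=\frac{1-e^{-\lambda}}\lambda,\quad\sigma^2=\mu(\mu-e^{-\lambda})>0.
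\end{equation}
So $M$ is asymptotically normal.

For every forest the polynomial $B_T(u)$ has only real zeros, by D.~G.~Wagner's theorem on
series-parallel posets~\cite{Wagner}. Hence the law of $M$ is log-concave. An asymptotically normal
sequence of log-concave laws on the integers whose scale tends to infinity satisfies a local limit
theorem~\cite{Bender}. Since $m=\mu n$, we obtain
\begin{equation}\label{eq:llt}
B_m(T)\sim\frac{u^{-m}B_T(u)}{\sqrt{2\pi\sigma^2n}}.
\end{equation}
This applies also to the forest of $n$ isolated nodes, which has $B_m=m!\stir nm$ and $Q=1$.
Dividing the two relations and using Proposition~\ref{prop:gf} completes the proof.
\end{proof}

\section{Varieties of weakly increasing trees}\label{varieties}

Let $\varphi$ be admissible. Constants may now depend on $\varphi$, and only sizes with $Y_n>0$
are considered. Multiplying $\varphi$ by a constant changes neither $\PP_n$ nor $\PP_n^*$, so we
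assume that $\rho=1$. We use the transfer theorems of \cite[Ch.~VI]{FS}, and the fact that singular
expansions may be differentiated in a smaller $\Delta$-domain.

\subsection{The split at the root}

Under $\PP_n$, the subtrees of the root are independent given their sizes $n_1\ge n_2\ge\cdots$,
and their laws are $\PP_{n_i}$. For $n\ge2$ put
\[
r=n-1,\qquad V_i=n_i/r,\qquad \Ent=\sum_iV_i\ln(1/V_i).
\]
Let $n^*$ be equal to $n_i$ with conditional probability $V_i$. Finally, let $b_n=\EE_nb(T)$.

\begin{lemma}\label{lem:split}
The following statements hold.

\textup{(a)} $\PP_n(n^*=s)=O(s^{\kappa-1}n^{-\kappa})$, uniformly for $1\le s\le r$.

\textup{(b)} $b_n=\kappa\ln n+\beta+o(1)$, where
$\beta=\ln(a/\varphi_0)-\kappa\,\Gamma'(\kappa)/\Gamma(\kappa)$.

\textup{(c)} $\EE_n2^h=O(n^{\kappa+1})$.

\textup{(d)} The sequence $(V_i)$ converges in distribution to a sequence with the
Poisson--Dirichlet law $\mathrm{PD}(1-\kappa,\kappa)$. The variable $\Ent$ converges jointly to the
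entropy of that sequence.
\end{lemma}

\begin{proof}
Put $y_n=Y_n/n!$ and $q_j=[z^j]\varphi'(Y)=[z^j]Y''/Y'$. Then
$ny_n\sim an^{\kappa-1}/\Gamma(\kappa)$ and $q_j=O(1)$. Marking a subtree of the root gives
\[
\PP_n(n^*=s)=\frac{sy_s\,q_{r-s}}{r\,ny_n},
\]
which proves (a).

By~\eqref{eq:union} and~\eqref{eq:root} we have $b_1=0$ and $b_n=1+\EE_nb_{n^*}$. Thus
$D(z)=\sum_nb_n\,ny_nz^{n-1}$ satisfies $D'=Y''+DY''/Y'$ and $D(0)=0$. The solution is
$D=Y'\ln(Y'/\varphi_0)$, and (b) follows by singularity analysis.

The series $L(z)=\sum_Tw(T)z^{|T|}(T!)^{-1}\sum_v2^{\mathrm{depth}(v)}$ satisfies
$L'=Y'+2LY''/Y'$ and $L(0)=0$. Hence $L=(Y')^2\int_0^zdt/Y'(t)=O(|1-z|^{-2\kappa})$. This gives
$[z^n]L/y_n=O(n^{\kappa+1})$, which implies (c).

For (d), draw $k$ distinct non-root nodes at random and group them according to the subtrees of
the root. A given partition of $\{1,\dots,k\}$ into blocks of sizes $k_1,\dots,k_j$ arises with
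probability
\[
\frac{[z^{r-k}]\,\varphi^{(j)}(Y)\prod_iY^{(k_i)}}{[z^{r-k}]\,Y^{(k+1)}}.
\]
Write $\kappa^{\overline l}=\kappa(\kappa+1)\cdots(\kappa+l-1)$. As $z\to1$ we have
$Y^{(l)}\sim a\kappa^{\overline{l-1}}(1-z)^{1-l-\kappa}$ and
\[
\varphi^{(j)}(Y)=\Big(\frac1{Y'}\frac d{dz}\Big)^jY'
=\Big(a^{1-j}\prod_{i=0}^{j-1}\big(\kappa+i(1-\kappa)\big)+o(1)\Big)(1-z)^{j(\kappa-1)-\kappa}.
\]
So the probability tends to
\[
\frac1{\kappa^{\overline k}}\prod_{i=0}^{j-1}\big(\kappa+i(1-\kappa)\big)
\prod_{i=1}^j\kappa^{\overline{k_i-1}}.
\]
This is the sampling formula of $\mathrm{PD}(1-\kappa,\kappa)$. By Kingman's continuity theorem,
convergence of all sampling probabilities implies convergence of the ranked frequencies
\cite[Ch.~2--3]{Pitman}. By (a), the terms with $V_i<\delta$ contribute $O(\delta^{\kappa/2})$ to
the expectation of $\Ent$, uniformly in $n$. Hence $\Ent$ converges jointly.
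\end{proof}

For binary trees the limit in (d) is the decreasing rearrangement of $(U,1-U)$, with $U$ uniform
on $[0,1]$.

\subsection{Fluctuations of the hook product}

For an internal node $v$ let $\Ent_v$ be the entropy of the split at $v$, and put
\[
C_v=1+\sum_{v'\text{ child of }v}\frac{s_{v'}}{s_v-1}\,b_{s_{v'}}-b_{s_v}.
\]
For a leaf let $C_v=0$. From~\eqref{eq:union} and~\eqref{eq:root} we get, by induction,
\begin{equation}\label{eq:mart}
b(T)-b_n=\sum_vp_vC_v.
\end{equation}
Reveal the splits one after the other, level by level. Then $p_v$ and $s_v$ are known before the
split at $v$, and $C_v$ has conditional mean zero. By Lemma~\ref{lem:split}(a) and~(b),
\begin{equation}\label{eq:toll}
C_v=-\kappa\Ent_v+O(1)\ \text{ always},\qquad
C_v-(1-\kappa\Ent_v)\to0\ \text{ in probability as }s_v\to\infty.
\end{equation}
The fluctuations of~\eqref{eq:mart} are controlled by $S=\sum_vp_v^2$.

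\begin{lemma}\label{lem:moments}
For every $t>0$ we have $\sup_n\EE_ne^{tS}<\infty$. For every $\theta\in(-1,1)$ we have
$\sup_n\EE_ne^{\theta(b(T)-b_n)}<\infty$. If $\varphi$ is a polynomial, the latter holds for all
real $\theta$.
\end{lemma}

\begin{proof}
For $\eps\le\frac12$, Lemma~\ref{lem:split}(a) gives
\[
\PP_n(V_1>1-\eps)\le2\,\PP_n\big(n^*>(1-\eps)r\big)=O(\eps+1/n).
\]
Choose $\eps$ and $n_0\ge2$ such that this probability is at most $e^{-t}/2$ for $n\ge n_0$. Then
choose $A\ge n_0$ with $e^{-At\eps}\le e^{-t}/2$. We show by induction that
$\EE_ne^{tS}\le e^{At}$.

For $n<n_0$ this is clear, since $S\le n$. Otherwise write $S=1+\sum_iV_i^2S(T_i)$, where the $T_i$
are the subtrees of the root. Given the split, the induction hypothesis and Jensen's inequality
bound the expectation of $e^{tV_i^2S(T_i)}$ by $e^{AtV_i^2}$. As $\sum_iV_i^2\le V_1$, we obtain
\[
\EE_ne^{tS}\le e^{t}\,\EE_ne^{AtV_1}\le e^{t+At}\big(e^{-At\eps}+\PP_n(V_1>1-\eps)\big)\le e^{At}.
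\]

For $0<\theta<1$, Jensen's inequality and Lemma~\ref{lem:split}(a) give
\[
\EE_ne^{\theta\kappa\Ent}\le\EE_n(r/n^*)^{\theta\kappa}=O(1).
\]
Combine this with~\eqref{eq:toll} and with $e^x\le1+x+x^2e^{|x|}$. For each $\theta_1<1$ we find a
constant $A'$ such that
\begin{equation}\label{eq:subg}
\EE[e^{\theta C_v}\mid s_v]\le e^{A'\theta^2}\qquad(|\theta|\le\theta_1).
\end{equation}
If $\varphi$ is a polynomial, then $C_v$ is bounded and any $\theta_1$ is allowed. Since
$p_v\le1$, conditioning successively in~\eqref{eq:mart} yields
\[
\EE_n\exp\big(\theta(b(T)-b_n)-A'\theta^2S\big)\le1\qquad(|\theta|\le\theta_1).
\]
Given $|\theta|<\theta_1$, choose $\nu>1$ with $\nu|\theta|\le\theta_1$ and let $\nu'$ be the
conjugate exponent. H\"older's inequality then gives
$\EE_ne^{\theta(b(T)-b_n)}\le(\EE_ne^{A'\nu\nu'\theta^2S})^{1/\nu'}$, which is bounded.
\end{proof}

We normalize the hook product by setting
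\begin{equation}\label{eq:Xin}
\Xi_n(\lambda)=e^{\lambda b_n/2}Q_T(\lambda)
=\exp\Big(-\frac\lambda2\sum_vp_vC_v-\sum_{v\text{ internal}}\psi(\lambda p_v)\Big).
\end{equation}
To describe its limit, attach to each finite word $v$ over the positive integers an independent
sequence $(V_i^{(v)})$ with law $\mathrm{PD}(1-\kappa,\kappa)$ and entropy $\Ent^{(v)}$. Put
$P_\emptyset=1$ and $P_{vi}=P_vV_i^{(v)}$. Let $\UU_\ell$ be the set of words of length less than
$\ell$ whose letters are at most $\ell$.

\begin{lemma}\label{lem:limit}
For $\lambda>0$ the limit
\[
\ln\Xi(\lambda):=-\lim_{\ell\to\infty}\sum_{v\in\UU_\ell}
\Big(\frac\lambda2P_v\big(1-\kappa\Ent^{(v)}\big)+\psi(\lambda P_v)\Big)
\]
exists in $L^1$. If $\lambda_n\to\lambda$, then $\Xi_n(\lambda_n)\to\Xi(\lambda)$ in distribution
under $\PP_n$.
\end{lemma}

\begin{proof}
Address the nodes of $T$ by words, ranking the children of each node by decreasing size. Absent
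nodes contribute zero. Fix $\ell$ and apply Lemma~\ref{lem:split}(d) successively to the nodes of
$\UU_\ell$. At a node with $P_v>0$ the size $s_v$ tends to infinity, so~\eqref{eq:toll} applies.
At a node with $P_v=0$ the contribution tends to zero in probability, because $C_v$ is tight.
Hence the part of the exponent in~\eqref{eq:Xin} that comes from $\UU_\ell$ converges in
distribution to the corresponding finite sum above, jointly for finitely many values of $\ell$.

The nodes outside $\UU_\ell$ form subtrees whose roots are an antichain $\mathcal A$. A node
$v\in\mathcal A$ has either a last letter greater than $\ell$, so that $p_v\le1/\ell$, or depth
$\ell$, so that $\ell p_v^2\le S$. In both cases $p_v\le\sqrt{S/\ell}$. Since
$\sum_{v\in\mathcal A}p_v\le1$, Lemma~\ref{lem:moments} gives
\[
\EE_n\sum_{v\notin\UU_\ell}p_v^2\le\Big(\sup_s\EE_sS\Big)\,\EE_n\sum_{v\in\mathcal A}p_v^2
=O(\ell^{-1/2}).
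\]
The terms $p_vC_v$ are martingale differences, and the conditional variances of the $C_v$ are
bounded by~\eqref{eq:subg}. Also $\psi(x)\le x^2/8$. Thus the part of the exponent that comes from
nodes outside $\UU_\ell$ is $O(\ell^{-1/4})$ in $L^1$, uniformly in $n$.

By Fatou's lemma the limiting finite sums form a Cauchy sequence in $L^1$. Letting first $n$ and
then $\ell$ tend to infinity proves the convergence in distribution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Let $\lambda=\ln2$, $\Xi_n=\Xi_n(\lambda)$ and $\Xi=\Xi(\lambda)$. We have
$\Xi_n^2\le e^{-\lambda(b(T)-b_n)}$ and $\lambda<1$. So $\Xi_n$ is bounded in $L^2$ by
Lemma~\ref{lem:moments}, and Lemma~\ref{lem:limit} gives $\EE_n\Xi_n\to\EE\,\Xi\in(0,\infty)$. Put
\[
\tilde\Xi_n=2\lambda^{n+1}e^{\lambda b_n/2}\,\frac{T!}{n!}\,B(T).
\]
Then, exactly,
\[
B_n^\varphi=\frac{Y_n\,e^{-\lambda b_n/2}}{2\lambda^{n+1}}\,\EE_n\tilde\Xi_n,\qquad
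f_n=\frac{\tilde\Xi_n}{\EE_n\tilde\Xi_n}.
\]

Let $A$ be a large constant. If $h\le A\ln n$, then $\tilde\Xi_n=\Xi_n(1+O(\ln^2n/n))$ by
Theorem~\ref{thm:hook}. For all shapes, both $\Xi_n$ and $\tilde\Xi_n$ are $O(n^{\kappa})$, by
Lemma~\ref{lem:split}(b) and the second assertion of Proposition~\ref{prop:gf}. By
Lemma~\ref{lem:split}(c), $\PP_n(h>A\ln n)=O(n^{\kappa+1-A\ln2})$. For $A$ large enough we conclude
that
\[
\|\tilde\Xi_n-\Xi_n\|_{L^2(\PP_n)}=O(\ln^2n/n).
\]
Together with Lemma~\ref{lem:split}(b) this proves (i), with
\begin{equation}\label{eq:eta}
\eta_\varphi=\frac{2^{-\beta/2}}{2\ln2}\;\EE\,\Xi(\ln2).
\end{equation}
It also proves the estimate in (ii), the boundedness of $f_n$ in $L^2$, and the convergence of
$f_n$ to $\Xi/\EE\,\Xi$. The last assertion of (ii) follows from the inequalities
\[
\PP_n^*(A_n)\le\|f_n\|_2\,\PP_n(A_n)^{1/2},\qquad
\PP_n(A_n)\le\PP_n(f_n\le\delta)+\PP_n^*(A_n)/\delta,
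\]
where we let first $n\to\infty$ and then $\delta\to0$.

Finally, $\PP_n^*(h\le A\ln n)\to1$. Given any such shape, the number of labels is the variable $M$
of~\eqref{eq:clt} with $u=1$. Its limit law does not depend on the shape, which proves (iii).
\end{proof}

For bounded degrees we can also fix the number of labels. The irrational exponent then varies
continuously with $m/n$.

\begin{corollary}
Let $\varphi$ be an aperiodic polynomial of degree $d\ge2$. Let $m/n$ tend to a limit in $(0,1)$,
define $\lambda_n>0$ by $(1-e^{-\lambda_n})/\lambda_n=m/n$, and let $\lambda=\lim\lambda_n$. Then
\[
\sum_{|T|=n}w(T)B_m(T)\sim e^{-\lambda\beta/2}\,\EE\,\Xi(\lambda)\cdot
\frac{Y_n}{n!}\,m!\stir nm\,n^{-\frac{d\lambda_n}{2(d-1)}}.
\]
\end{corollary}

\begin{proof}
For shapes with $h\le A\ln n$ use Theorem~\ref{thm:labels}(ii). For the others, let
$u=1/(e^{\lambda_n}-1)$. Proposition~\ref{prop:gf}, together with~\eqref{eq:llt} for isolated
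nodes, gives
\[
B_m(T)\le u^{-m}B_T(u)=O\Big(\frac{\sqrt n\,m!}{T!}\stir nm\Big).
\]
So they are negligible by Lemma~\ref{lem:split}(c). It remains to note that
$\EE_n\Xi_n(\lambda_n)\to\EE\,\Xi(\lambda)$, by Lemmas~\ref{lem:moments} and~\ref{lem:limit}.
\end{proof}

\subsection{The binary model}

For $\varphi=(1+y)^2$ the law $\PP_n$ is that of a random binary search tree, and $\PP_n^*$ is the
uniform model of~\cite{BGGW}. Here $\kappa=2$ and $\beta=2\gamma-2$, where $\gamma$ is Euler's
constant. The constant $0.647852\ldots$ of that paper is therefore equal to
$2^{-\gamma}\,\EE\,\Xi(\ln2)$. Let
\[
X=\sum_vP_v\big(1-2\Ent^{(v)}\big),
\]
the limit variable of Quicksort~\cite{Roesler}.

\begin{corollary}
For a uniformly random weakly increasing binary tree with $n$ nodes the following hold.

\textup{(a)} The height satisfies $\EE_n^*|h-c_1\ln n+c_2\ln\ln n|=O(1)$. Here $c_1=4.311\ldots$ is
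the larger root of $c\ln(2e/c)=1$, and $c_2=3/(2\ln(c_1/2))=1.953\ldots$.

\textup{(b)} If $I$ is the sum of the depths of all nodes, then $I/n-2\ln n-2\gamma+4$ converges in
distribution to the law of $X$ reweighted by the density $\Xi(\ln2)/\EE\,\Xi(\ln2)$.

\textup{(c)} The number of childless nodes is asymptotically normal with mean $n/3$ and variance
$2n/45$.
\end{corollary}

\begin{proof}
Reed~\cite{Reed} proved that $\EE_nh=c_1\ln n-c_2\ln\ln n+O(1)$ and that the variance of $h$ under
$\PP_n$ is bounded. Since $f_n$ is bounded in $L^2$, part (a) follows from the Cauchy--Schwarz
inequality.

For (b), recall from~\cite{Roesler} that $\EE_nI=2n\ln n+(2\gamma-4)n+o(n)$. As
in~\eqref{eq:mart}, we have $(I-\EE_nI)/n=\sum_v(s_v/n)C_v'$. Here $C'_v$ is bounded, has
conditional mean zero, and equals $1-2\Ent_v+o(1)$ as $s_v\to\infty$. By~\eqref{eq:ps} we have
$s_v/n\le p_v$, and for a fixed address both have the limit $P_v$. The proof of
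Lemma~\ref{lem:limit} therefore shows that $((I-\EE_nI)/n,f_n)$ converges under $\PP_n$ to
$(X,\Xi/\EE\,\Xi)$. As $f_n$ is uniformly integrable, (b) follows.

Devroye~\cite{Devroye} proved (c) under $\PP_n$. It remains true conditionally on the splits in
the first $\ell$ levels. Indeed, up to $O(1)$ the count is then a sum over at most $2^\ell$
independent binary search trees, whose sizes add up to $n-O(1)$. By the proof of
Lemma~\ref{lem:limit} and uniform integrability, $f_n$ can be approximated in $L^1$ by bounded
functions of these splits, uniformly for large $n$. Hence the limit law is the same under
$\PP_n^*$.
\end{proof}

\section{Conclusion}

For every forest of height $o(\sqrt n)$, allowing repeated labels multiplies the number of
increasing labelings asymptotically by
\[
\frac1{2(\ln2)^{n+1}}\prod_{v\text{ internal}}\frac{p_v\ln2}{2^{p_v}-1}.
\]
In an admissible variety this product is $2^{-b(T)/2}$ up to a factor of constant order, where
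$b(T)$ is the expected number of edges with consecutive labels. For binary trees $b(T)$ is close
to $2\ln n$, which accounts for the factor $n^{-\ln2}$. The same product is, after normalization,
the asymptotic density of the new model with respect to the classical one.

Several cases are not covered. When the height is of order $\sqrt n$ or more,
Theorem~\ref{thm:hook} gives only an estimate and not an asymptotic equivalent. Periodic varieties,
such as $\varphi=1+y^2$, have several dominant singularities and are excluded by
Definition~\ref{def:adm}. We have also not described the random shape when the number of labels is
$o(n)$.

Finally, the probabilities that neighboring nodes carry consecutive labels make sense in any
directed acyclic graph. It would be interesting to find the analogue of the hook product in that
setting, which is the one that arises for concurrent processes.

\end{document}
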